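\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{questionx}{Question}
\theoremstyle{definition}
\newtheorem{definitionx}{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Holes}{Holes}
\DeclareMathOperator{\Rips}{Rips}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\rank}{rank}

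\title{Holes and lifetimes in planar two-parameter persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fersztand and Jendrysiak conjectured that the first homology of a density-scale bifiltration of a generic planar point cloud has no indecomposable uniquely generated submodule of thickness greater than one, and hence that its Harder--Narasimhan factors are intervals.
We settle both assertions.
The submodule generated by all the homology at one grade is a direct sum of interval modules, one for each hole.
The Harder--Narasimhan factors are therefore direct sums of intervals, and the skyscraper invariant is a count of holes.
This needs no genericity, and it holds in degree $d-1$ for filtrations of $\R^d$ indexed by any poset.
The assertion about arbitrary uniquely generated submodules is false: indecomposable ones of every thickness occur for open sets of planar clouds.
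Finally, in each degree $i\leq d-2$ there is an open set of clouds in $\R^d$ with a stable Harder--Narasimhan factor that is not an interval.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Fix a field $\kk$.
A \emph{module} over a poset $P$ is a functor $V$ from $P$ to $\kk$-vector spaces.
A point cloud filtered by scale and by density gives, through homology, a module over $\R^2$ \cite{CZ}.
Such modules need not be direct sums of intervals, so in practice they are studied through invariants.

\subsubsection*{The skyscraper invariant}
For $\alpha\in P$ and a subspace $U\subseteq V_\alpha$, let $\gen{U}$ be the submodule generated by $U$.
Modules of this form are called \emph{uniquely generated}, and $\dim U$ is their \emph{thickness}.
The rank invariant records the pointwise dimensions of the modules $\gen{V_\alpha}$.
The \emph{skyscraper invariant} of Fersztand, Jacquard, Nanda and Tillmann \cite{FJNT} records the pointwise dimensions of their Harder--Narasimhan (HN) factors.
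It is strictly finer than the rank invariant, and it is stable under interleavings \cite{Fer}.

\subsubsection*{Its computation}
The exhaustive search algorithms of Fersztand and Jendrysiak \cite{FJ} first decompose $\gen{V_\alpha}$, and then treat each summand at a cost exponential in the square of its thickness.
There are stable modules of thickness two \cite[Example~1.8]{FJ}.
Yet in all the experiments of \cite{FJ} on planar clouds, the HN factors were intervals.

\subsubsection*{Homology in codimension one}
Computing the homology of a subset of $\R^d$ in degree $d-1$ from the components of its complement is a classical technique in applied topology \cite{DE,EK}.
Planar Rips complexes do not embed in the plane, but Chambers, de Silva, Erickson and Ghrist \cite{CdSEG} proved that their fundamental groups are those of planar sets.
Our positive results rest on these two facts.

\subsection{Problem statement and short summary of contributions}
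Conjecture~1.9 of \cite{FJ} concerns the first homology $V$ of a density-scale bifiltration of a generic finite subset of $\R^2$.
It has two parts, the second stated as a consequence of the first.
\begin{enumerate}
\item[(I)] \emph{Every indecomposable uniquely generated submodule of $V$ has thickness one.}
\item[(II)] \emph{The semistable factors of the HN filtrations of $V$ are intervals.}
\end{enumerate}
Statement (II) has to be read up to direct sums, because two intervals of equal slope lie in the same factor and genericity does not prevent such ties (Section~\ref{sec:ties}).

We prove (II), and we prove (I) for the submodules that the algorithms of \cite{FJ} use, namely the summands of $\gen{V_\alpha}$.
We disprove (I) for general submodules.
We also determine the pairs of homological degree and ambient dimension for which (II) holds for \v{C}ech complexes.

\subsection{Main results}
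Throughout, $d\geq 2$.

\begin{definitionx}
A \emph{filtration of $\R^d$} indexed by $P$ is a family $(X_\alpha)_{\alpha\in P}$ of compact, locally contractible subsets of $\R^d$ with $X_\alpha\subseteq X_\beta$ whenever $\alpha\leq\beta$.
A \emph{hole} at $\alpha$ is a bounded component $C$ of $\R^d\setminus X_\alpha$, and $\Holes(\alpha)$ is the set of these.
The \emph{lifetime} of $C$ is
\[
L(C)=\{\beta\in P : \beta\geq\alpha \text{ and } C\not\subseteq X_\beta\}.
\]
\end{definitionx}

The lifetime is an interval with minimum $\alpha$.
We write $\kk[L]$ for the interval module supported on $L$.

\begin{theoremx}\label{thm:decomposition}
Let $X$ be a filtration of $\R^d$ indexed by any poset, and let $V=H_{d-1}(X;\kk)$.
For every $\alpha$,
\[
\gen{V_\alpha}\;\cong\bigoplus_{C\in\Holes(\alpha)}\kk[L(C)].
\]
\end{theoremx}

For HN filtrations we restrict to a bounded box, as in \cite{FJ}, so that all volumes are finite.

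\begin{theoremx}\label{thm:planar}
Let $V$ be the first homology of the density-Rips, density-\v{C}ech, density-Delaunay, degree-Rips, degree-\v{C}ech or multicover bifiltration of any finite subset of $\R^2$.
Then $V\cong H_1(X;\kk)$ for a filtration $X$ of $\R^2$, and the following hold at every grade $\alpha$.
\begin{enumerate}
\item Every indecomposable summand of $\gen{V_\alpha}$ is an interval module.
\item The HN factor of slope $\theta$ is the direct sum of the $\kk[L(C)]$ with $\vol L(C)=1/\theta$.
\item For $\beta\geq\alpha$ and $\theta>0$, the skyscraper invariant is
\[
s^\theta_V(\alpha,\beta)=\#\{C\in\Holes(\alpha) : C\not\subseteq X_\beta \text{ and } \vol L(C)\leq 1/\theta\}.
\]
\end{enumerate}
\end{theoremx}

For sublevel sets, such as those of multichannel images, the lifetimes take a special form.
Write $\up\alpha=\{\beta:\beta\geq\alpha\}$.

\begin{corollaryx}\label{cor:hooks}
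Let $\Omega\subseteq\R^d$ be compact and convex, and let $g:\Omega\to\R^n$ be continuous with locally contractible sublevel sets $X_\alpha=\{g\leq\alpha\}$.
Let $V=H_{d-1}(X;\kk)$.
Then $\gen{V_\alpha}$ is a direct sum of hook modules $\kk[\up\alpha\setminus\up\gamma]$, and its isomorphism class is determined by the rank invariant of $V$.
In particular, among such modules the rank invariant determines the skyscraper invariant.
\end{corollaryx}

The remaining two results are negative.
Each holds on a non-empty open set of point clouds, so neither can be avoided by assuming genericity.
In both, the density of a point is the number of points of the cloud within a fixed distance of it.

\begin{theoremx}\label{thm:submodules}
For every $n\geq 2$ there is a non-empty open set of planar point clouds whose density-Rips and density-\v{C}ech first homology modules contain an indecomposable uniquely generated submodule of thickness $n$.
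\end{theoremx}

\begin{theoremx}\label{thm:sharp}
Let $0\leq i\leq d-2$, and consider either the density-\v{C}ech or the density-Rips bifiltration.
There are a box, a grade $\alpha$ and a non-empty open set of point clouds in $\R^d$ for which the reduced homology $V$ in degree $i$ has $\gen{V_\alpha}$ stable of thickness two.
\end{theoremx}

\v{C}ech complexes of subsets of $\R^d$ have no homology in degrees $i\geq d$.
So for density-\v{C}ech bifiltrations, the HN factors in degree $i$ are always direct sums of intervals if and only if $i\geq d-1$.

\subsection{Discussion}

\subsubsection{The role of a single grade}
Theorem~\ref{thm:decomposition} does not decompose $V$ itself.
A hole can split into several holes, and it can split in different ways at incomparable grades.
The module $\gen{V_\alpha}$ only records whether some part of each original hole is still uncovered.

\subsubsection{Rips complexes in higher dimensions}
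Our treatment of Rips complexes in Theorem~\ref{thm:planar} is specific to the plane, and Theorem~\ref{thm:sharp} stops at degree $d-2$.
We do not know the answer to the following.

\begin{questionx}
Let $d\geq3$, and let $V$ be the homology in degree $d-1$ of a density-Rips bifiltration of a finite subset of $\R^d$.
Is every $\gen{V_\alpha}$ a direct sum of interval modules?
\end{questionx}

\subsection{Structure of the paper}
Section~\ref{sec:background} fixes notation and states the known results that we use.
Section~\ref{sec:positive} proves Theorems~\ref{thm:decomposition} and~\ref{thm:planar} and Corollary~\ref{cor:hooks}.
Section~\ref{sec:examples} contains the examples proving Theorems~\ref{thm:submodules} and~\ref{thm:sharp}.
Section~\ref{sec:algorithm} is about computing lifetimes.

\section{Background and notation}\label{sec:background}

Homology has coefficients in $\kk$, and $V_{\alpha\to\beta}$ denotes a structure map of $V$.

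\subsection{Uniquely generated modules}
For $U\subseteq V_\alpha$, we have $\gen{U}_\beta=V_{\alpha\to\beta}(U)$ if $\beta\geq\alpha$, and $\gen{U}_\beta=0$ otherwise.
An endomorphism of $\gen{U}$ is determined by its restriction to $U$, and this restriction preserves $U\cap\ker V_{\alpha\to\beta}$ for every $\beta\geq\alpha$.

Let $L$ be a non-empty downward closed subset of $\up\alpha$.
The \emph{interval module} $\kk[L]$ equals $\kk$ on $L$, with identity maps, and is zero elsewhere.
It is generated by any non-zero element at $\alpha$, and its endomorphism ring is $\kk$.

\subsection{Harder--Narasimhan filtrations}
We follow \cite[Section~1.2]{FJ}.
Let $P\subseteq\R^n$ be a product of bounded intervals $[a_j,b_j)$, and let $V$ be the restriction to $P$ of a finitely presented module.
If $M\neq0$ is generated at $\alpha$, its \emph{volume} and \emph{slope} are
\[
\vol M=\int_P\dim M_\beta\,d\beta
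\qquad\text{and}\qquad
\mu(M)=\frac{\dim M_\alpha}{\vol M}.
\]
Finite presentation makes the volumes that occur below positive.
The module $M$ is \emph{semistable} if $\mu(\gen{U})\leq\mu(M)$ for all $0\neq U\subseteq M_\alpha$, and \emph{stable} if the inequality is strict whenever $U\neq M_\alpha$.
Stable modules are indecomposable.

The \emph{HN filtration} at $\alpha$ is the unique chain $0=F^0\subsetneq\dots\subsetneq F^\ell=V_\alpha$ for which the \emph{factors} $\gen{F^j}/\gen{F^{j-1}}$ are semistable with strictly decreasing slopes \cite{Fer}.
The \emph{skyscraper invariant} $s^\theta_V(\alpha,\beta)$ is the total dimension at $\beta$ of the factors of slope at least $\theta$.

\subsection{Density-scale bifiltrations}\label{sec:bifiltrations}
For a finite non-empty $\sigma\subseteq\R^d$, let $\rad\sigma$ be the radius of its smallest enclosing ball.
At scale $r$, the \emph{\v{C}ech complex} of a finite set consists of the subsets with $\rad\sigma\leq r$, and the \emph{Rips complex} consists of those with $\frac12\diam\sigma\leq r$.

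Let $S\subseteq\R^d$ be finite, and let $f:S\to\R$ be any function, thought of as a density.
At the grade $(r,t)$, the \emph{density-\v{C}ech} and \emph{density-Rips} bifiltrations are these complexes at scale $r$ on the vertex set $\{x\in S: f(x)\geq -t\}$.
The \emph{degree} versions \cite{LW} use instead the points with at least $-t$ neighbours within distance $2r$.
In all four cases the vertex set grows with $(r,t)$.
For $t<0$, the \emph{multicover} bifiltration \cite{She} consists of the points of $\R^d$ lying within distance $r$ of at least $-t$ points of $S$.

By the functorial nerve theorem \cite{BKRR}, each \v{C}ech bifiltration has the same homology modules as the corresponding unions of closed balls of radius $r$.
The \emph{density-Delaunay} bifiltration of \cite{AKLL} has the same homology modules as the density-\v{C}ech bifiltration.

\subsection{Two topological results}
A compact, locally contractible subset of $\R^d$ has finite dimensional homology \cite[Corollary~A.8]{Hat}.
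Compact semialgebraic sets are triangulable, hence of this kind.
We use Alexander duality \cite[Corollary~3.45]{Hat}, \cite[Section~6.2]{Spa} in the following form, where $S^d=\R^d\cup\{\infty\}$.

\begin{theorem}\label{thm:alexander}
For compact, locally contractible $K\subseteq\R^d$ there is an isomorphism $H_{d-1}(K)\cong\widetilde H^0(S^d\setminus K)$, natural with respect to inclusions.
\end{theorem}

The \emph{shadow} $\Sh(S,r)$ of the Rips complex $\Rips(S,r)$ is the union of the convex hulls of its simplices.
Extending the inclusion of the vertices linearly gives a projection $\Rips(S,r)\to\Sh(S,r)$.

\begin{theorem}[\cite{CdSEG}]\label{thm:shadow}
For finite $S\subseteq\R^2$, the projection $\Rips(S,r)\to\Sh(S,r)$ induces a bijection on components and an isomorphism on the fundamental group of each component.
\end{theorem}

\section{Holes and Harder--Narasimhan filtrations}\label{sec:positive}

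\subsection{The decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
The space $\widetilde H^0(S^d\setminus X_\beta)$ consists of the locally constant functions $S^d\setminus X_\beta\to\kk$ modulo constants.
Each class has a unique representative vanishing at $\infty$.
By Theorem~\ref{thm:alexander} we may identify $V_\beta$ with the space of these representatives, and the structure maps with restriction of functions.

Since $d\geq2$, the components of $S^d\setminus X_\alpha$ not containing $\infty$ are exactly the holes.
So the indicator functions $1_C$, for $C\in\Holes(\alpha)$, form a basis of the finite dimensional space $V_\alpha$.
For $\beta\geq\alpha$ we have
\[
V_{\alpha\to\beta}(1_C)=1_{C\setminus X_\beta},
\]
which is non-zero exactly when $\beta\in L(C)$.
Thus $\gen{\kk 1_C}\cong\kk[L(C)]$.
The functions $1_{C\setminus X_\beta}$ have pairwise disjoint supports, so the non-zero ones are linearly independent.
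Hence the sum $\gen{V_\alpha}=\sum_C\gen{\kk 1_C}$ is direct at every grade.
\end{proof}

\subsection{Sorting by volume}
The next lemma is a case of the additivity of HN filtrations.
We include a direct proof.

\begin{lemma}\label{lem:sorting}
Suppose that $\gen{V_\alpha}=\bigoplus_j\kk[L_j]$, where each $L_j$ has minimum $\alpha$.
Then the HN factor of slope $\theta$ is the direct sum of the $\kk[L_j]$ with $\vol L_j=1/\theta$.
\end{lemma}

\begin{proof}
Let $M$ be a direct sum of some of the $\kk[L_j]$, all of the same volume $v$, so that $\mu(M)=1/v$.
Given $0\neq U\subseteq M_\alpha$, choose a set $J$ of $\dim U$ coordinates such that the projection $U\to\kk^J$ is an isomorphism.
The projection $\gen{U}\to\bigoplus_{j\in J}\kk[L_j]$ is onto at $\alpha$, and its target is generated at $\alpha$, so it is onto.
Therefore $\vol\gen{U}\geq v\dim U$, and $M$ is semistable.

Now filter $\gen{V_\alpha}$ by adding the summands in order of increasing volume, with those of equal volume added together.
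The factors are semistable and their slopes strictly decrease, so this is the HN filtration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
For the \v{C}ech and Delaunay bifiltrations, let $X$ be the union of balls from Section~\ref{sec:bifiltrations}.
For the multicover bifiltration, let $X$ be the multicover itself.
These are nested families of compact semialgebraic sets.

For the Rips bifiltrations, let $X_\alpha$ be the shadow of the complex at $\alpha$.
The shadows are compact polyhedra.
They are nested, and the projections commute with the inclusions.
By Theorem~\ref{thm:shadow} and the Hurewicz theorem, the projections induce an isomorphism of modules $V\cong H_1(X)$.

In each case, (1) follows from Theorem~\ref{thm:decomposition} and the Krull--Schmidt theorem.
Statement (2) follows from Lemma~\ref{lem:sorting}.
Summing the dimensions at $\beta$ of the factors of slope at least $\theta$ gives (3).
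\end{proof}

\subsection{Sublevel sets}

\begin{proof}[Proof of Corollary~\ref{cor:hooks}]
The complement of $\Omega$ is connected and unbounded, so every hole $C$ at $\alpha$ lies in $\Omega$.
Let $\gamma_C$ be the coordinatewise supremum of $g(C)\cup\{\alpha\}$.
For $\beta\geq\alpha$, we have $C\subseteq X_\beta$ if and only if $\gamma_C\leq\beta$.
Thus $L(C)=\up\alpha\setminus\up\gamma_C$, and Theorem~\ref{thm:decomposition} gives the decomposition into hooks.
It also gives
\[
\#\{C:\gamma_C\leq\beta\}=\dim V_\alpha-\rank V_{\alpha\to\beta}\qquad\text{for all }\beta\geq\alpha.
\]
The left-hand side determines the finite multiset of the $\gamma_C$.
Indeed, a minimal point of its support is one of the $\gamma_C$; subtract the contribution of that point and repeat.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{From weighted sets to open sets of clouds}
We describe each example as a finite set $B\subseteq\R^d$ with a weight function $m:B\to\{1,2,\dots\}$, which plays the role of the density.
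A scale is \emph{critical} if it equals $\rad\sigma$ (in the \v{C}ech case) or $\frac12\diam\sigma$ (in the Rips case) for some non-empty $\sigma\subseteq B$.

Fix $b>0$ smaller than half the minimum distance between points of $B$, and let $0<\eta<b/2$.
An \emph{$\eta$-cloud} is a set $S$ obtained by replacing each $x\in B$ by $m(x)$ distinct points at distance less than $\eta$ from $x$.
We give it the density $f(y)=\#\{y'\in S:\|y-y'\|\leq b\}$.
The $\eta$-clouds form a non-empty open set in the space of clouds with $\sum_x m(x)$ points.

\begin{lemma}\label{lem:clouds}
The density-\v{C}ech homology modules of an $\eta$-cloud $(S,f)$ and of $(B,m)$ are isomorphic on the subposet of grades $(r,t)$ with $r$ at distance at least $\eta$ from every critical scale.
The same holds for the density-Rips modules.
\end{lemma}

\begin{proof}
Let $\pi:S\to B$ be the projection.
Two points in one fibre are at distance less than $2\eta<b$.
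Two points in different fibres are at distance more than $2b-2\eta>b$.
Hence $f=m\circ\pi$.

Replacing $\sigma\subseteq S$ by $\pi(\sigma)$ changes $\rad$ and $\frac12\diam$ by less than $\eta$.
So, at the grades in the statement, $\sigma$ is a simplex if and only if $\pi(\sigma)$ is.
It follows that $\pi$ and any section $\iota$ of $\pi$ are simplicial, and that $\iota\pi$ is contiguous to the identity.
Thus $\pi$ is a homotopy equivalence at each of these grades, and it commutes with the inclusions.
\end{proof}

\subsection{Thick submodules in the plane}

\begin{construction}\label{con:squares}
Let $n\geq1$, and choose $1<R_0<\dots<R_n<\sqrt2$.
Place squares $Q_0,\dots,Q_n$ in the plane at pairwise distances greater than $4$, with $Q_j$ of circumradius $R_j$.
Let $B$ consist of their corners and centres.
Give every corner weight $n+2$, and give the centre of $Q_j$ weight $j+1$.
\end{construction}

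\begin{lemma}\label{lem:squares}
Let $V$ be the density-\v{C}ech or density-Rips first homology of $(B,m)$, and let $\alpha=(1,-n-2)$.
Then $V_\alpha$ has a basis $z_0,\dots,z_n$ such that $\gen{V_\alpha}=\bigoplus_j\gen{\kk z_j}$, where $\gen{\kk z_j}$ has support
\[
[1,R_j)\times[-n-2,\,-j-1).
\]
\end{lemma}

\begin{proof}
Let $1\leq r<\sqrt2$ and $t\geq-n-2$.
No simplex meets two squares, so we may consider one square $Q_j$ at a time.
A pair of adjacent corners has radius and half-diameter $R_j/\sqrt2<1$, and adding the centre changes neither.
Every subset containing opposite corners has radius and half-diameter $R_j$.

If the centre is absent, the complex is therefore a $4$-cycle for $r<R_j$ and a full simplex for $r\geq R_j$.
If the centre is present, which happens exactly when $t\geq-j-1$, the complex is a cone.
Take $z_j$ to be the class of the $4$-cycle.
All the $z_j$ have died by scale $R_n$, so larger scales contribute nothing to $\gen{V_\alpha}$.
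\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:submodules}]
Use Construction~\ref{con:squares}, and put $R_{-1}=1$.
For $0\leq j\leq n$, choose $r_j\in(R_{j-1},R_j)$ and let $\beta_j=(r_j,-j-2)\geq\alpha$.
By Lemma~\ref{lem:squares}, the class $z_j$ survives at $\beta_j$.
The classes $z_k$ with $k<j$ do not, because $r_j>R_k$, and neither do those with $k>j$, because $-j-2\geq-k-1$.
Writing $x_0,\dots,x_n$ for the coordinates in the basis $z_0,\dots,z_n$, we get
\[
\ker V_{\alpha\to\beta_j}=\{x_j=0\}.
\]
The scales $1,r_0,\dots,r_n$ are not critical.
By Lemma~\ref{lem:clouds}, the same description of $V_\alpha$ and of these kernels holds for every $\eta$-cloud, once $\eta$ is small.

Let $U=\{x_0+\dots+x_n=0\}\subseteq V_\alpha$, which has dimension $n$.
The restrictions of $x_0,\dots,x_n$ span $U^*$, and the linear relations among them are the multiples of $\sum_jx_j=0$.
Let $\varphi$ be an endomorphism of $\gen{U}$.
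It preserves $U\cap\{x_j=0\}$, so $x_j\circ\varphi=\lambda_jx_j$ on $U$ for some $\lambda_j\in\kk$.
Summing over $j$ gives $\sum_j\lambda_jx_j=0$ on $U$, so all the $\lambda_j$ are equal.
Thus $\varphi$ is a scalar, and $\gen{U}$ is indecomposable.
\end{proof}

\subsection{Ties between slopes}\label{sec:ties}
Take $n=1$, $R_0=1.2$ and $R_1=1.3$ in Construction~\ref{con:squares}.
For $r\in[1,1.15]$, the two summands at the grade $(r,-3)$ have volumes $2(1.2-r)$ and $1.3-r$.
The first is larger at $r=1$, and the second is larger at $r=1.15$.

By Lemma~\ref{lem:clouds} and Theorem~\ref{thm:planar}, an $\eta$-cloud with $\eta$ small also has two summands along this segment.
They are the truncations of the summands at $(1,-3)$, so their volumes are continuous in $r$, and they satisfy the same two strict inequalities.
The volumes therefore agree for some $r$, and at that grade the HN factor is a direct sum of two intervals.
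So direct sums cannot be removed from Theorem~\ref{thm:planar}(2), even for generic clouds.

\subsection{Stable factors in higher codimension}
We realize the module of \cite[Example~1.8]{FJ} by points in $\R^{i+2}\subseteq\R^d$.

We need two facts about simplices close to a regular simplex of edge length one.
First, their smallest enclosing ball is the circumscribed ball, so $\rad$ is a smooth function of the edge lengths.
At the regular simplex its partial derivatives are equal, by symmetry, and hence positive, by homogeneity.
Thus $\rad$ is strictly increasing in each edge length nearby.
Second, the radius of the regular simplex strictly increases with its dimension.

\begin{construction}\label{con:simplex}
Let $\Delta\subseteq\R^{i+2}$ be a simplex with vertex set $\{p_0,p_1,p_2\}\cup A$, where $|A|=i$.
Give the three edges $p_jp_k$ a common length $\ell$ slightly less than $1$, and all other edges length $1$.
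With indices modulo $3$, the facets
\[
G_j=\{p_j,p_{j+1}\}\cup A\qquad(j=0,1,2)
\]
have a common radius $\rho$.
Let $K$ be the complex of all proper faces of $\Delta$ other than $G_0,G_1,G_2$.
By the two facts above, there is $\varepsilon>0$ such that every face in $K$ has radius less than $\rho-2\varepsilon$, while $\rad\Delta>\rho+2\varepsilon$.

Move a copy $q_j$ of $p_j$ towards $p_{j+1}$ along the circle through $p_0,p_1,p_2$.
Each point of $A$ is equidistant from all points of this circle.
So the facet $G_j'=\{q_j,p_{j+1}\}\cup A$ differs from $G_j$ only in having one shorter edge.
For small $\delta\in(0,\varepsilon/4)$ we can therefore choose the $q_j$, with $\|q_j-p_j\|<\varepsilon$, so that
\[
\rad G_0'=\rho-4\delta,\qquad \rad G_1'=\rho-2\delta,\qquad \rad G_2'=\rho-\delta.
\]
Let $B$ consist of the vertices of $\Delta$, with weight $3$, and the points $q_j$, with weight $j+1$.
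Put
\[
\alpha=(\rho-3\delta,\,-3),\qquad P=[\rho-3\delta,\rho)\times[-3,0).
\]
Divide $P$ into nine cells of size $\delta\times1$, indexed by $(u,v)\in\{0,1,2\}^2$.
\end{construction}

\begin{lemma}\label{lem:simplex}
Let $V$ be the reduced density-\v{C}ech homology of $(B,m)$ in degree $i$, restricted to $P$.
Then $V_\alpha$ has dimension two and contains pairwise independent vectors $z_0,z_1,z_2$ such that, for $\beta$ in the cell $(u,v)$,
\[
\ker V_{\alpha\to\beta}=\operatorname{span}\{z_j : u\geq j \text{ and } v\geq2-j\}.
\]
\end{lemma}

\begin{proof}
Let $\pi$ send $q_j$ to $p_j$ and fix the vertices of $\Delta$.
It changes the radius of a set by less than $\varepsilon$.
So, at every grade of $P$, a set of present vertices is a simplex if its image lies in $K$, and it is not a simplex if its image is $\Delta$.

A set with image $G_j$ contains $A$, one of $p_j,q_j$, and one of $p_{j+1},q_{j+1}$.
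Of the four resulting pairs, those containing $p_j$ are at distance at least $\ell$, and so give radius at least $\rho$.
The closest pair is $q_j,p_{j+1}$.
Hence a simplex with image $G_j$ is present if and only if $G_j'$ is present.
By the choice of radii and weights, this happens exactly when $u\geq j$ and $v\geq2-j$.
Let $J$ be the set of such $j$ at $\beta$.

At $\alpha$ no $G_j'$ is present, so a set of present vertices is a simplex exactly when its image lies in $K$.
As in Lemma~\ref{lem:clouds}, the map $\pi$ is then a homotopy equivalence onto $K$.
The complex $K$ is an $(i+1)$-sphere with three open facets removed.
Thus $\widetilde H_i(K)$ is generated by the classes $z_j=[\partial G_j]$, subject to the single relation $z_0+z_1+z_2=0$ for suitable orientations.

At $\beta$, the map $\pi$ takes the \v{C}ech complex into $K\cup\{G_j:j\in J\}$.
So $\ker V_{\alpha\to\beta}$ is contained in the span of the $z_j$ with $j\in J$.
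Conversely, let $j\in J$, and consider the abstract simplex $G_j\cup\{q_j\}$.
Its facets are $G_j$, $G_j'$, and facets containing both $p_j$ and $q_j$.
The latter have image in $K$, so every facet other than $G_j$ is present at $\beta$.
These facets form a chain with boundary $\pm\partial G_j$, and so $z_j$ dies at $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We start with the \v{C}ech case.
By Lemma~\ref{lem:simplex}, the module $\gen{V_\alpha}$ has dimension two on the three cells with $u+v<2$, dimension one on the three cells with $u+v=2$, and dimension zero on the others.
Its volume is $9\delta$.
The kernels on the three cells with $u+v=2$ are distinct lines.
Every line $U\subseteq V_\alpha$ therefore survives on at least five cells, and
\begin{equation}\label{eq:stable}
2\vol\gen{U}\;\geq\;10\delta\;>\;9\delta\;=\;\vol\gen{V_\alpha}.
\end{equation}
So $\gen{V_\alpha}$ is stable.

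If the scale of $\alpha$ is critical, increase it slightly.
Now pass to an $\eta$-cloud.
By Lemma~\ref{lem:clouds}, the kernels $\ker V_{\alpha\to\beta}$ change only on a set of grades of area $O(\eta)$.
All the dimensions involved are at most two, so the volumes in \eqref{eq:stable} change by $O(\eta)$, uniformly in $U$.
Hence stability persists for small $\eta$.

For the Rips case, take the planar set of Construction~\ref{con:simplex} with $i=0$.
Here $\rho=\ell/2$, and we choose $\delta$ so that $\rho-3\delta>0.45\ell$.
Its Rips and \v{C}ech complexes have the same edges, and hence the same $\widetilde H_0$.
Centre the circle at the origin of $\R^2\times\R^i$, and add the $2i$ points $\pm0.6\ell\, e_k$ on the coordinate axes of $\R^i$, each with weight $3$.

Opposite new points are at distance $1.2\ell>2\rho$.
Every other pair involving a new point is at distance $0.6\sqrt2\,\ell$ or $\sqrt{0.36+1/3}\,\ell$, and both are less than $0.9\ell$.
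Throughout $P$, the new Rips complex is therefore the $i$-fold suspension of the planar one.
Its $\widetilde H_i$ is isomorphic to the planar $\widetilde H_0$ as a module, and the argument above applies.
\end{proof}

\section{Algorithmic computation of lifetimes}\label{sec:algorithm}

When the filtration lives on a fixed triangulation, no linear algebra is needed.

\begin{proposition}
Fix $d$.
Let $X$ be a bifiltration by subcomplexes of a triangulated convex $d$-polytope in $\R^d$, given by listing the minimal grades at which each simplex is present.
Let $N$ be the total size of this input.
For any grade $\alpha$, the lifetimes and the HN factors of $H_{d-1}(X)$ at $\alpha$ can be computed with $O(N\log N)$ arithmetic operations and comparisons.
\end{proposition}

\begin{proof}
Form the graph whose vertices are $\infty$ and the $d$-simplices not in $X_\alpha$, and whose edges are the $(d-1)$-simplices not in $X_\alpha$.
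Its components not containing $\infty$ correspond to the holes, as in \cite{DE}, and they are found in linear time.

A hole $C$ is contained in $X_\beta$ if and only if all its $d$-simplices are.
So $L(C)$ is the complement in $\up\alpha$ of an intersection of staircases, one for each $d$-simplex of $C$.
Sweep the corners of these staircases in order of first coordinate.
Keep in a heap, for each simplex, the least second coordinate at which it is present (initially $+\infty$).
The maximum of the heap traces the boundary of the intersection, which gives $L(C)$ and its area.
Each $d$-simplex lies in at most one hole, so the total cost is $O(N\log N)$.
By Lemma~\ref{lem:sorting}, it only remains to sort the areas.
\end{proof}

The lifetimes can also be read from the module alone.
View a finite dimensional module over $\Z^2$ as a bigraded $\kk[x,y]$-module.
Br\"ustle, Oudot, Scoccola and Thomas \cite{BOST} show that the kernel of multiplication by $xy$ decomposes uniquely into interval modules, whose supports are (up to a shift) their \emph{death-curves}.
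They also show that for a finite interval $L$ the set $\partial L=\{\beta\in L:\beta+(1,1)\notin L\}$ is connected.

\begin{proposition}
In Theorem~\ref{thm:decomposition}, suppose that $P=\Z^2$ and that $\gen{V_\alpha}$ has finite support.
Then the lifetimes at $\alpha$ are the downward closures in $\up\alpha$ of the supports of the indecomposable summands of $\{z\in\gen{V_\alpha}:xyz=0\}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:decomposition}, this kernel is $\bigoplus_C\kk[\partial L(C)]$.
By the results just quoted, this is its unique decomposition into indecomposables.
Every maximal element of $L(C)$ lies in $\partial L(C)$, so $L(C)$ is the downward closure of $\partial L(C)$ in $\up\alpha$.
\end{proof}

\end{document}
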